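\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\conv}{conv}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\textbf{Which point sets admit a common subdivision?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-subdivision is a $2$-connected plane graph whose internal faces have at
most $k$ vertices each. Take $d$ point sets with equally many hull vertices and
$i$ interior points each. We ask how many points must be added inside each hull
before one $k$-subdivision can be drawn on all of them, with the hull as its
outer cycle. In the worst case the answer is $\frac{d-2}{2}i+O(d^2i/k+d^2k)$.
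The main term vanishes for two sets, as predicted by the compatible
triangulation conjecture, which remains open. For three or more sets we obtain
a linear lower bound for every $k$, and in particular for triangulations.
\end{abstract}

\section{Introduction}

A point set \emph{admits} a plane graph if the graph has a straight-line
drawing with exactly these points as vertices. Payne, Schmidt and
Wood~\cite{PSW} asked which point sets admit some member of a given class of
plane graphs. For $k$-angulations and sets of at least $2k^2$ points, they
showed that Euler's formula gives the only obstruction. Here we consider several
point sets that must all admit the \emph{same} graph.

For $k\geq3$, a \emph{$k$-subdivision} is a $2$-connected plane graph whose
internal faces have at most $k$ vertices each. Every $k$-angulation is a
$k$-subdivision, and the $3$-subdivisions are the triangulations. We always
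require the outer cycle to be drawn as the boundary of the convex hull. Points
added inside the hull are called \emph{Steiner points}.

Let $s_d(k,i)$ be the least number with the following property. Any $d$ point
sets in general position, with equally many hull vertices and with $i$ interior
points each, admit a common $k$-subdivision after at most $s_d(k,i)$ Steiner
points are added to each. The cyclic correspondence between the hulls may be
prescribed. The \emph{compatible triangulation conjecture} of Aichholzer,
Aurenhammer, Hurtado and Krasser~\cite{AAHK}, in its strong form, says that
$s_2(3,i)=0$. Our main result determines $s_d(k,i)$ asymptotically for every $d$
as $k$ grows.

\begin{theorem}\label{main}
For all $d\geq2$, $k\geq3$ and $i\geq1$,
\[
\frac{d-2}{2}\,i-4d^2k\;\leq\;s_d(k,i)\;\leq\;
\frac{d-2}{2}\,i+\min\Bigl\{\frac{di}{2},\,\frac{72d^2i}{k}\Bigr\}.
\]
\end{theorem}

Thus two sets need only $O(i/k)$ Steiner points. Three sets can need $i/2-O(k)$
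of them, so allowing larger faces does not remove the obstruction. For compatible
triangulations of $d\geq3$ sets, the worst case is $\Theta(di)$ once $i$ is large
compared with $d$. The lower bound holds even if the correspondence between the
hulls may be chosen freely. The theorem falls short of the conjecture: for two
sets and $k=3$ it does not improve on the known bounds.

In related work, Aichholzer et al.~\cite{AAHK} proved their conjecture for
$i\leq3$, verified it by computer for at most eight points, and showed that $i$
Steiner points always suffice for two sets. Bui~\cite{Bui} proved it when one of
the sets is a generalised double circle. Krasser~\cite{Krasser} observed that
more than two sets need not have a common triangulation; small examples also
appear in~\cite{DDS}. We know of no earlier lower bound on $s_d(3,i)$ that grows
with $i$.

Danciger, Devadoss and Sheehy~\cite{DDS} allowed new points outside the hull.
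They showed that two distant points then suffice. Starting instead from an
enclosing triangle, they used $n/10+3$ new points for two $n$-point sets, and
$n/2+3$ for any number of sets. For a single set, Bose and
Toussaint~\cite{BT} studied the Steiner points needed for a quadrangulation of
the hull. If the outer cycle need not be the hull, then every outerplanar graph
of the right order is common to all point sets, by a theorem of Gritzmann
et al.~\cite{GMPP}.

Our upper bound rests on a way of cutting $d$ different polygons along
corresponding edges. The topological argument is adapted from the proof of the
hamburger theorem of Kano and Kyn\v{c}l~\cite{KK}. Our lower bound uses points
close to hull edges, as in the double circle.

\section{Preliminaries}

A point set is in \emph{general position} if no three of its points are
collinear. Let $P_1,\dots,P_d$ be such sets, each with $i$ interior points and
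with hull vertices labelled $v_1,\dots,v_h$ in anticlockwise order. A
\emph{common $k$-subdivision with $s$ Steiner points} is a $k$-subdivision $G$
with outer cycle $v_1\dots v_h$ and $i+s$ internal vertices, together with a
straight-line drawing of $G$ for each $j$. This drawing has the faces of $G$,
respects the labels, and has a vertex at every point of $P_j$. As
in~\cite{Bui}, a vertex may be a Steiner point in one drawing and an original
point in another. Small perturbations preserve the faces of a drawing, so the
Steiner points can always be moved into general position at the end.

We begin with the lower bound, in a form that ignores the labels.

\begin{proposition}\label{lower}
Let $d,L\geq2$, $k\geq3$ and $i\geq1$. There are sets $P_1,\dots,P_d$ in general
position, each with $2iL^{d-1}$ hull vertices and $i$ interior points, such that
under every cyclic labelling of their hulls a common $k$-subdivision needs at
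least
\[
\frac{d-2}{2}\,i-d^2\Bigl(\frac{i}{4L}+\frac14+3k\Bigr)
\]
Steiner points.
\end{proposition}

\begin{proof}
Put $\lambda_j=2L^{j-1}$ and $h=i\lambda_d$. Each $P_j$ has as its hull a regular
$h$-gon with unit sides. Let $D$ be its diameter. Mark the edges numbered
$0,\lambda_j,\dots,(i-1)\lambda_j$ with \emph{colour} $j$. These edges are
pairwise disjoint. The $(i-1)\lambda_j+1$ consecutive edges from the first to the
last of them form the \emph{block} $B_j$.

For an edge $e$, let $H_e$ denote distance from the line through $e$. Choose
$\varepsilon\in(0,1)$ so small that the part of the polygon where
$H_e\leq\varepsilon$ contains no hull vertex other than the ends of $e$, and that
these parts are disjoint for disjoint edges. Put $\delta=\varepsilon/(4D)$. The
set $P_j$ has one interior point within distance $\delta$ of the midpoint of each
edge of colour $j$, chosen in general position.

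Let $G$ be a common $k$-subdivision with $N$ internal vertices. Consider its
drawing over $P_j$, an edge $e$ of colour $j$, and the internal face $F$ at $e$.
The segment from the midpoint of $e$ to the nearby point of $P_j$ starts into $F$
and ends at a vertex. Hence it meets an edge $zz'\neq e$ of $F$ at some point
$y$. Say $H_e(z)\leq H_e(z')$, so that $H_e(z)\leq H_e(y)\leq\delta$. If $z$ is
not internal, then it is an end of $e$. In that case $|zy|\geq1/4$ and
\[
H_e(z')=H_e(y)\,\frac{|zz'|}{|zy|}\leq4D\delta=\varepsilon ,
\]
so $z'$ is internal. Either way, $F$ has an internal vertex with
$H_e\leq\varepsilon$. Call one such vertex the \emph{witness} of $e$. By the
choice of $\varepsilon$, different edges of one colour have different witnesses.

Now transfer all marks and blocks to the outer cycle of $G$. Discard a mark of
colour $j$ if it lies in $B_{j'}$ for some $j'<j$. Marks of colour $j$ are at
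least $\lambda_j\geq L\lambda_{j'}$ apart, so $B_{j'}$ contains at most $i/L+1$
of them, whatever the labelling. Therefore at least
\[
di-\frac{d^2}{2}\Bigl(\frac iL+1\Bigr)
\]
marks remain. The ends of the blocks divide the outer cycle into $a\leq2d$ arcs.
The remaining marks on any one arc share a colour, namely the least $j$ for which
$B_j$ contains that arc.

Call a vertex \emph{rich} if it is the witness of at least three remaining marks,
and let $r$ be the number of rich vertices. For each rich vertex choose three of
these marks. They have different colours and so lie on different arcs. Also
choose the internal faces at these three edges. A face is chosen only by vertices
on its boundary, so each rich vertex shares a chosen face with at most $3(k-1)$
others. We can thus find $t\geq r/(3k)$ rich vertices of which no two share a
chosen face.

Place a node outside each arc. Join each of the $t$ vertices to the nodes of its
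three arcs, through its chosen faces and edges. Then join one further node to all
$a$ arc nodes. This can be done without crossings, and gives a simple planar
bipartite graph with $t+a+1$ vertices and $3t+a$ edges. If $t>0$, Euler's formula
yields $3t+a\leq2(t+a+1)-4$, that is, $t\leq a-2$. Hence $r\leq6kd$.

A rich vertex is the witness of at most $d$ remaining marks, and any other vertex
of at most two. Consequently
\[
2N+6kd(d-2)\;\geq\;di-\frac{d^2}{2}\Bigl(\frac iL+1\Bigr).
\]
The number of Steiner points is $N-i$, and the bound follows.
\end{proof}

Taking $L=\max\{i,2\}$ gives the lower bound in Theorem~\ref{main}. These
examples have very large hulls. Taking $L=d^2$ instead shows that, for fixed
$d\geq3$ and $k$, the number of Steiner points can also be linear in the
\emph{total} number of points.

\medskip

The upper bound is proved by divide and conquer, so we must allow the sets to
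have different sizes. An \emph{instance} consists of convex polygons
$\Delta_1,\dots,\Delta_d$, each with vertices labelled $v_1,\dots,v_h$
anticlockwise, and a finite set $S_j$ in the interior of each $\Delta_j$. The
points of $S_j$ together with the vertices of $\Delta_j$ are in general position.
A \emph{solution} is a $k$-subdivision with a straight-line drawing in each
$\Delta_j$ that has the same faces, respects the labels, and has a vertex at
every point of $S_j$. Its \emph{cost} is its number of internal vertices.

Write $m_j=|S_j|$ and $M=m_1+\dots+m_d$. The \emph{weight} of the instance is
\[
W=\max\{M,\,2m_1,\dots,2m_d\}.
\]
A non-negative vector is \emph{balanced} if no coordinate exceeds half the sum of
the coordinates. An instance is balanced if $(m_1,\dots,m_d)$ is, or equivalently
if $W=M$. Our aim is a solution of cost close to $W/2$.

Suppose that all the polygons are subdivided into convex cells in the same
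combinatorial way. Then solutions for the cells can be glued together. The
internal faces of the result are bounded by cycles of length at most $k$, and its
outer face is bounded by a cycle, so it is again a $k$-subdivision. We use this
without further comment.

\begin{proposition}\label{crude}
Every instance has a solution of cost at most $M$ that is a triangulation.
\end{proposition}

\begin{proof}
Draw all diagonals from $v_1$. It remains to treat triangles, for which we use
induction on $M$. If $M>0$, place a new vertex at a point of some non-empty
$S_j$, and at a generic interior point of each of the other $d-1$ triangles. Join
it to the three corners. The three resulting instances have $M-1$ points in
total.
\end{proof}

If the faces may be large, then all $d$ sets can share the same vertices. We use
a radial order, as in the wheel triangulation of~\cite{PSW}.

\begin{proposition}\label{small}
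If $k\geq5$ and $W\leq k/3$, then the instance has a solution of cost
$m=\max_jm_j\leq W/2$.
\end{proposition}

\begin{proof}
If $M=0$, draw all diagonals from $v_1$. Otherwise, let $V$ consist of the
vertices of those triangles $v_1v_rv_{r+1}$ that contain a point of $S_j$ in
$\Delta_j$ for at least one $j$. Then $3\leq|V|\leq2M+1$. In each $\Delta_j$, the
polygon $\conv(V)$ contains $S_j$ in its interior. Draw this polygon, and
triangulate the empty convex pieces outside it in the same way for every $j$.

Add generic points inside $\conv(V)$ until every $S_j$ has $m$ points. Let $u$
and $u'$ be the neighbours of $v_1$ on $\conv(V)$. Draw the path from $u$ to $u'$
that visits $S_j$ in radial order about $v_1$. Its edges lie in wedges with
disjoint interiors, so the path is simple. It divides $\conv(V)$ into two faces,
with $m+3$ and $m+|V|-1$ vertices. These numbers are at most $k/3+3\leq k$ and
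$3M\leq k$, respectively.
\end{proof}

\section{Proof}

The weight of an instance can nearly double when it is cut in two, because each
part may be dominated by a single set. The next lemma finds a cut that avoids
this.

\begin{lemma}\label{cut}
Consider a balanced instance of weight $W>0$. With two new vertices, its polygons
can all be subdivided in the same way into two empty triangles and two convex
cells. For some real $z\in[W/3,2W/3]$, the cells form instances of weight at most
$z+2d$ and $W-z+2d$.
\end{lemma}

\begin{proof}
\emph{Three groups.}
Let $r$ be least with $m_1+\dots+m_r>W/2$. Each of the index sets
$\{1,\dots,r-1\}$, $\{r\}$ and $\{r+1,\dots,d\}$ accounts for at most $W/2$
points. Number these groups so that their totals satisfy $w_1\geq w_2\geq w_3$,
and put $w=(w_1,w_2,w_3)$. Then $w_2\geq W/4$ and $w_3\leq W/3$. It follows that
\[
a=(W/6,\,W/6,\,0)\qquad\text{and}\qquad b=w-a
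\]
are both balanced, with coordinate sums $W/3$ and $2W/3$. Hence every point of
the segment $ab$ is balanced, with coordinate sum between these two values.

\medskip\noindent\emph{A sphere of cuts.}
Replace each point of $S_j$ by a unit mass spread uniformly over a disk centred
at that point. Take the disks so small that they lie inside $\Delta_j$ and no
line meets three of them. Let $\mu_j$ be the resulting measure. Parametrise the
boundary of $\Delta_j$ by a map $\gamma_j$ on $\mathbb R/h\mathbb Z$ that sends
each integer $r$ to $v_r$ and is linear in between. For
$\theta\in\mathbb R/h\mathbb Z$ and $0\leq\ell\leq h$, put
\[
R_j(\theta,\ell)=\conv\gamma_j\bigl([\theta-\ell/2,\;\theta+\ell/2]\bigr).
\]
The mass $\mu_j(R_j(\theta,\ell))$ is continuous in $(\theta,\ell)$. It equals $0$
when $\ell=0$ and $m_j$ when $\ell=h$. We may therefore regard it as a continuous
function on the $2$-sphere, with $\theta$ as longitude and $\ell$ as latitude.
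The antipode of $x=(\theta,\ell)$ is $-x=(\theta+h/2,\,h-\ell)$, which describes
the other side of the same chord.

Summing these masses within each group gives a continuous map
$f=(f_1,f_2,f_3)$ with $f(-x)=w-f(x)$. Put $\tau(x)=f_3(x)/w_3$ if $w_3>0$, and
$\tau(x)=1/2$ if $w_3=0$. Then $0\leq\tau\leq1$ and $\tau(-x)=1-\tau(x)$. The map
\[
g(x)=f(x)-(1-\tau(x))\,a-\tau(x)\,b
\]
satisfies $g(-x)=-g(x)$, and its third coordinate is identically zero. The
Borsuk--Ulam theorem states that every continuous odd map from the $2$-sphere to
$\mathbb R^2$ has a zero (see~\cite{Mat}). At a zero $x$ of $g$, both $f(x)$ and
$f(-x)$ lie on the segment $ab$.

Let $z$ be the coordinate sum of $f(x)$, so that $z\in[W/3,2W/3]$. On one side of
the chords, the $d$ masses sum to $z$ and each is at most $z/2$. The same holds
on the other side with $W-z$ in place of $z$.

\medskip\noindent\emph{Rounding.}
Both sides have positive total mass, so the ends of the chords do not lie on a
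common edge. Perturb $x$ so that the ends lie in the relative interiors of two
distinct edges $e$ and $e'$, each chord misses its set $S_j$, and each mass
changes by less than $1$. The labels of $e$ and $e'$ are the same in all the
polygons.

A chord meets at most two disks, and each disk has at least half its mass on the
side of its centre. Thus the number of points of $S_j$ on either side exceeds the
unperturbed mass on that side by at most $2$. The first side therefore has at
most $z+2d$ points in total, and at most $z/2+2$ from any one set. Since
$d\geq2$, its weight is at most $z+2d$. Similarly, the second side has weight at
most $W-z+2d$.

Finally, move the ends of each chord slightly into the polygon, to generic points
$y$ and $y'$. Join $y$ to the ends of $e$, join $y'$ to the ends of $e'$, and draw
$yy'$. For a small enough movement, the triangles on $e$ and $e'$ are empty, the
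other two cells are strictly convex, and no point changes side.
\end{proof}

We state the recursion separately, since it is used again in
Section~\ref{remarks}.

\begin{lemma}\label{recursion}
Let $T\geq48d$. Suppose that every instance of weight $W\leq T$ has a solution of
cost at most $W/2$. Then every instance of weight $W$ has a solution of cost at
most $\alpha W$, where $\alpha=\frac12+\frac{12d}{T}$.
\end{lemma}

\begin{proof}
We prove by induction on $W$ that, for every real $U\geq\max\{W,T/3\}$, there is
a solution of cost at most $\alpha U-4d$. This suffices, since we may use the
hypothesis when $W\leq T$ and take $U=W$ otherwise.

\medskip\noindent\emph{Case 1: $W\leq T$.}
There is a solution of cost at most $U/2$. Since $U\geq T/3$, we have
$12dU/T\geq4d$, and so $U/2\leq\alpha U-4d$.

\medskip\noindent\emph{Case 2: $W>T$.}
If the instance is not balanced, say $2m_1>M$, add $2m_1-M$ generic points to
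$S_2$. The new instance is balanced and has the same weight, and any solution of
it solves the old one. Now apply Lemma~\ref{cut}. The bounds $z+2d$ and $W-z+2d$
on the weights of the two cells are at least $T/3$. They are also at most
$2W/3+2d<W$. By induction, there is a solution of cost at most
\[
2+\alpha(z+2d)-4d+\alpha(W-z+2d)-4d\;=\;\alpha W-4d+(2+4\alpha d-4d).
\]
The last bracket is at most $2-d\leq0$, because $\alpha\leq3/4$. Since $W\leq U$,
the induction is complete.
\end{proof}

The upper bound in Theorem~\ref{main} now follows.

\begin{theorem}\label{upper}
For all $d\geq2$, $k\geq3$ and $i\geq1$,
\[
s_d(k,i)\leq\frac{d-2}{2}\,i+\min\Bigl\{\frac{di}{2},\,\frac{72d^2i}{k}\Bigr\}.
\]
\end{theorem}

\begin{proof}
The given sets form an instance with $M=W=di$, and a solution of cost $N$ uses
$N-i$ Steiner points in each set. Proposition~\ref{crude} gives
\[
s_d(k,i)\leq(d-1)i=\frac{d-2}{2}\,i+\frac{di}{2}.
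\]
This proves the theorem for $k<144d$, where the first term of the minimum is the
smaller one. For $k\geq144d$, Proposition~\ref{small} allows us to apply
Lemma~\ref{recursion} with $T=k/3$. Hence
\[
s_d(k,i)\leq\Bigl(\frac12+\frac{36d}{k}\Bigr)di-i
=\frac{d-2}{2}\,i+\frac{36d^2i}{k}.
\]
Together with Proposition~\ref{lower}, this also completes the proof of
Theorem~\ref{main}.
\end{proof}

\section{Remarks}\label{remarks}

Theorem~\ref{main} suggests that large faces may not be needed at all.

\begin{conjecture}
For every fixed $d\geq2$, we have $s_d(3,i)=\frac{d-2}{2}\,i+o(i)$.
\end{conjecture}

\noindent The lower bound is Proposition~\ref{lower}. For $d=2$, the upper bound
is a weak form of the compatible triangulation conjecture. Note also that our
lower bound applies to $k$-angulations, whereas our upper bound produces faces of
various sizes.

\medskip

Danciger et al.~\cite{DDS} showed that progress on small cases of the compatible
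triangulation conjecture reduces the number of points to be added, provided that
the sets may first be enclosed in triangles. Our cuts give such a reduction for
arbitrary hulls, with no points added outside.

\begin{theorem}
Let $K\geq48$. If $s_2(3,m)=0$ for all $m\leq K$, then $s_2(3,i)\leq24i/K$ for all
$i$.
\end{theorem}

\begin{proof}
Take $d=2$ and $k=3$. An instance of weight $W\leq2K$ has
$\max\{m_1,m_2\}=W/2\leq K$. Add generic points to the smaller set until the sizes
agree. The hypothesis then gives a solution of cost $W/2$. Now apply
Lemma~\ref{recursion} with $T=2K$. An instance with $m_1=m_2=i$ has a solution of
cost at most $(\frac12+\frac{12}{K})\,2i=i+24i/K$.
\end{proof}

\end{document}
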